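\documentclass[12pt]{article}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\bst}{\boldsymbol{t}}
\newcommand{\bsz}{\boldsymbol{z}}
\newcommand{\bszero}{\boldsymbol{0}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\lin}{\operatorname{span}}
\allowdisplaybreaks

\title{The exact $L_2$ discrepancy of all digital $(0,n,2)$-nets\\ and the order of $L_p$ discrepancy\\ of all planar digital nets in base 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an exact formula for the $L_2$ discrepancy of every digital $(0,n,2)$-net in base 2 with every digital shift. We also determine, up to factors depending only on $p\in[1,\infty)$, the $L_p$ discrepancy of every shifted digital net in base 2 in the unit square, with no assumption on the generating matrices. This characterizes the nets of optimal order and shows that the answer depends on $p$. We confirm Kritzinger's conjecture that the triangular matrix filled with ones is the best of all upper triangular matrices. Outside this class we find nets whose $L_2$ discrepancy is at most $(0.15998\ldots+o(1))\sqrt{\log N}/N$, which is less than that of symmetrized Fibonacci lattices.
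\end{abstract}

\section{Introduction and main results}

Let $\cP$ consist of $N$ points in $[0,1)^2$, counted with multiplicity. Its discrepancy function and its $L_p$ discrepancy are
$$\Delta(\bst)=\frac{\#(\cP\cap[\bszero,\bst))}{N}-t_1t_2,\qquad L_p(\cP)=\|\Delta\|_p,$$
where $[\bszero,\bst)=[0,t_1)\times[0,t_2)$ and norms are taken over the unit square. The constants implied by $\lesssim$, $\gtrsim$ and $\asymp$ in our estimates depend only on the parameters shown as subscripts. Roth~\cite{Roth} proved $L_2(\cP)\gtrsim\sqrt{\log N}/N$, and Hal\'asz~\cite{Hal} proved the same bound for $L_1$. A family of point sets has the \emph{optimal order} of $L_p$ discrepancy if $L_p(\cP)=O(\sqrt{\log N}/N)$.

Let $C_1,C_2$ be $m\times n$ matrices over $\ZZ_2$ with rows $u_1,\dots,u_m$ and $w_1,\dots,w_m$, and let $\rho,\sigma\in\ZZ_2^m$ be digital shifts. Rows and shift digits with index above $m$ are taken to be zero. The associated \emph{shifted digital net} consists of the $N=2^n$ points
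$$\Big(\sum_{i\ge1}\frac{(u_i\cdot r)\oplus\rho_i}{2^i},\ \sum_{k\ge1}\frac{(w_k\cdot r)\oplus\sigma_k}{2^k}\Big),\qquad r\in\ZZ_2^n,$$
where $\oplus$ is addition modulo 2. We call $(a,b)\in\NN_0^2$ \emph{independent} if $u_1,\dots,u_a,w_1,\dots,w_b$ are linearly independent, and \emph{dependent} otherwise. We speak of a digital $(t,n,2)$-net if $m=n$ and all pairs with $a+b\le n-t$ are independent. A net is \emph{triangular} if $m=n$, $C_1$ is the anti-diagonal permutation matrix, and $C_2=(c_{k,i})$ is non-singular and upper triangular. Triangular nets are $(0,n,2)$-nets.

Exact formulas for the $L_2$ discrepancy have been found for a few special families. Kritzer and Pillichshammer~\cite{KrP} treated the shifted Hammersley point set, where $C_2=I$. Kritzinger~\cite[Theorem~1]{K} allowed arbitrary entries above the diagonal in the last column of $C_2$, and read off from his formula which of these nets have the optimal order. He also stated an analogue for the first column. Kritzinger and Pillichshammer~\cite{KP} found the order of the $L_p$ discrepancy of those unshifted triangular nets in which each row of $C_2$ is constant to the right of the diagonal. Each of these classes has at most $2^{n-1}$ matrices $C_2$, out of the $2^{n(n-1)}$ which give a $(0,n,2)$-net. The question of which triangular matrices lead to the optimal order was raised in~\cite[Section~8]{K}. We remove all restrictions on the matrices.

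For finite sets $A,B\subset\NN$ put
$$s(A,B)=\begin{cases}(-1)^{\sum_{i\in A}\rho_i+\sum_{k\in B}\sigma_k}&\text{if }\sum_{i\in A}u_i=\sum_{k\in B}w_k,\\0&\text{otherwise.}\end{cases}$$
A \emph{relation} is a pair $(A,B)\ne(\emptyset,\emptyset)$ with $s(A,B)\neq0$, that is, a non-zero element of the dual net.

For a digital $(0,n,2)$-net it is convenient to reverse the rows of $C_2$. We write
$$\bar k=n+1-k,\qquad v_k=w_{\bar k},\qquad [i,j|l,k]=s(\{i,j\},\{\bar l,\bar k\}),$$
and define $[i|k]$, $[i,j|k]$ and $[i|l,k]$ in the same way. The space $\lin(u_1,\dots,u_i)\cap\lin(v_i,\dots,v_n)$ has exactly one non-zero element $e_i$, and $e_1,\dots,e_n$ is a basis (Lemma~\ref{basis}). For $i<j$ write $u_i+u_j=\sum_q\gamma_qe_q$ with $\gamma_q\in\{0,1\}$, and set
$$\theta(i,j,k)=\begin{cases}(-1)^{\gamma_i+\gamma_k}\prod_{i<q<k}(1-\gamma_q)&\text{if }i<k,\\ 3-4\gamma_i&\text{if }i=k,\\ -1&\text{if }i>k.\end{cases}$$

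\begin{theorem}\label{exact}
Let $\cP$ be any shifted digital $(0,n,2)$-net. With all indices in $\{1,\dots,n\}$, put
\begin{align*}
M&=\sum_{i,k}2^{k-i}[i|k],\qquad Q=\sum_{i<j}\sum_{l<k}2^{k+l-i-j}\,\theta(i,j,k)\,[i,j|l,k],\\
T&=\sum_{i<j}\sum_k2^{k-i-j}[i,j|k]+\sum_i\sum_{l<k}2^{k+l-i-n-1}[i|l,k].
\end{align*}
Then
$$(2^nL_2(\cP))^2=\frac n{24}+\frac Q{32}-\frac T{16}+\Big(\frac18-\frac1{2^{n+4}}\Big)M+\frac38+\frac1{2^{n+2}}-\frac1{9\cdot2^{2n+3}}.$$
\end{theorem}

The left side of a non-zero bracket determines its right side, so the formula has only $O(n^2)$ non-zero terms.

\begin{example}\label{ex}
The nets of~\cite[Theorem~1]{K} have $\rho=0$, $v_j=e_j$, $u_1=e_1$ and $u_j=e_j+c_{\bar j,n}e_1$ for $j\ge2$. With $\ell=\sum_k(-1)^{\sigma_k}$ and $L=\sum_{k<n}c_{k,n}(-1)^{\sigma_k}$ we get
$$M=\ell-L,\qquad T=\frac L2+\frac{(-1)^{\sigma_n}L}{2^n},\qquad Q=\frac{(\ell-L)^2+L^2-n}2 .$$
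Inserting these values gives Kritzinger's formula.
\end{example}

Our second result concerns arbitrary matrices. Let $R_i(x)=(-1)^{x_i}$, where $x_i$ is the $i$th binary digit of $x$, and let $R_0=1$. The Walsh functions are $W_A=\prod_{i\in A}R_i$ and $W_{A,B}(\bst)=W_A(t_1)W_B(t_2)$. Given $A$, we always write
$$a=\max A,\qquad A'=A\setminus\{a\},\qquad a'=\max A',$$
with $\max\emptyset=0$. The symbols $b,B',b'$ refer to $B$ in the same way. A relation is \emph{critical} if both $(a',b)$ and $(a,b')$ are independent. There are at most $n^2$ critical relations (see Section~\ref{walsh}). Define
$$V=\sum_{(a,b)\text{ dependent}}4^{n-a-b},\qquad\Phi=\sum_{(A,B)\text{ critical}}2^{n+1-a-b}s(A,B)\,W_{A',B'}.$$
All pairs with $a+b=n+1$ are dependent, so $V\gtrsim n$. For a digital $(t,n,2)$-net we have $V\lesssim4^tn$.

\begin{theorem}\label{order}
For every shifted digital net in the unit square and every $p\in[1,\infty)$ we have
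$$2^nL_p(\cP)\asymp_p\sqrt V+\|\Phi\|_p .$$
In particular, a family of such nets has the optimal order of $L_p$ discrepancy if and only if $V=O(n)$ and $\|\Phi\|_p=O(\sqrt n)$.
\end{theorem}

By orthonormality, $\|\Phi\|_2^2$ is an explicit sum of squares. In Example~\ref{ex} we have $\Phi=\ell-L+LR_1(t_1)$, which explains the two conditions on $\ell-L$ and $L$ in~\cite{K}. Since $m$ is arbitrary, the theorem also covers higher order nets and the symmetrized nets of~\cite{K}. The latter arise by appending a column of zeros to $C_1$ and a column of ones to $C_2$. Borda~\cite{Bor} has characterized the lattices with optimal $L_2$ discrepancy, and Theorem~\ref{order} may be seen as a digital counterpart of his result.

\begin{remark}
For digital $(t,n,2)$-nets, Theorem~\ref{order} also holds for $0<p<1$, with constants depending on $p$ and $t$. In the proof one replaces Proposition~\ref{lower} by the recent result of Hinrichs~\cite{Hin} that $L_p(\cP)\gtrsim_p\sqrt{\log N}/N$ for all planar point sets and all $p>0$.
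\end{remark}

For triangular nets the answer is particularly simple.

\begin{corollary}\label{tri}
A triangular net with shifts $\rho=0$ and $\sigma$ satisfies, for $p\in[1,\infty)$,
$$2^nL_p(\cP)\asymp_p\sqrt n+\Big\|\sum_{k=1}^n(-1)^{\sigma_k}\prod_{i>k}R_{n+1-i}^{\,c_{k,i}}\Big\|_p .$$
Unshifted triangular nets therefore have the optimal order of $L_2$ discrepancy if and only if $C_2-I$ has $O(n)$ pairs of equal rows.
\end{corollary}

The criteria in~\cite{K,KP} are the same for all exponents $p$. This is a special feature of the families studied there.

\begin{corollary}\label{threshold}
For every $p_0\in[1,\infty)$ there is a sequence of unshifted triangular nets which has the optimal order of $L_p$ discrepancy for $1\le p\le p_0$ and for no $p>p_0$.
\end{corollary}

We turn to constants. Kritzinger~\cite[Section~8]{K} conjectured that the best unshifted triangular net is the one with $c_{k,i}=1$ for all $k\le i$. A special case of the conjecture is repeated in~\cite{KP}, where the $L_2$ discrepancy of this net is stated. We prove the full conjecture.

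\begin{theorem}\label{conj}
Let $n\ge2$. Every unshifted triangular net satisfies
$$(2^nL_2(\cP))^2\ge\frac{5n}{192}+\frac{15}{32}+\frac1{2^{n+2}}-\frac1{9\cdot2^{2n+3}},$$
with equality if and only if $c_{k,i}=1$ for all $k\le i$. Every shifted triangular net satisfies $2^nL_2(\cP)\ge\sqrt{5n/192}-1$.
\end{theorem}

The coefficient $5/192$ is the smallest one obtained in~\cite{KrP,K,KP}. Non-triangular nets can do considerably better.

\begin{theorem}\label{small}
For every $n$ there is a shifted digital $(0,n,2)$-net with
$$(2^nL_2(\cP))^2\le\frac{109}{6144}\,n+O(\sqrt n).$$
\end{theorem}

These nets satisfy $\limsup NL_2(\cP)/\sqrt{\log N}\le\sqrt{109/(6144\log2)}=0.15998\ldots$. The corresponding values are $0.1938\ldots$ for the best shifted Hammersley point sets~\cite{KrP}, $0.1790\ldots$ for the generalized Hammersley point sets of~\cite{FPPS}, and $0.1760\ldots$ for symmetrized Fibonacci lattices (see~\cite{BTY,Bor,HKP}). The last is the smallest published value for planar point sets that we know of. We do not prove that $109/6144$ is optimal among digital nets.

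Our methods have several sources. Walsh analysis of the $L_2$ discrepancy of digital nets was developed by Larcher and Pillichshammer~\cite{LP}, Chen and Skriganov~\cite{CS}, and Dick and Pillichshammer~\cite{DP05,DP14}. The term $n/24$ is the main term of the mean over all shifts~\cite{DP05}. In~\cite{DP14} the squared discrepancy is written as a double series over the dual net. The fact that off-diagonal terms arise only from dual vectors of small Hamming weight underlies~\cite{CS}. Theorem~\ref{exact} evaluates these terms in closed form. The lower bound in Theorem~\ref{order} uses a weighted version of the Riesz product of Hal\'asz~\cite{Hal}.

Section~\ref{walsh} collects the tools, and Section~\ref{l2} proves Theorem~\ref{exact}. Theorem~\ref{order} and its corollaries are proved in Section~\ref{lp}, and Theorems~\ref{conj} and~\ref{small} in Section~\ref{best}. Section~\ref{further} gives an exact formula in any dimension, and Section~\ref{outlook} lists open problems.

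\section{The Walsh expansion of the discrepancy function}\label{walsh}

Summing a character over $r\in\ZZ_2^n$ gives
\begin{equation}\label{char}
\frac1N\sum_{\bsz\in\cP}W_{A,B}(\bsz)=s(A,B).
\end{equation}
The relations and $(\emptyset,\emptyset)$ form a vector space over $\ZZ_2$ under symmetric difference, and $s(A,B)W_{A,B}$ is multiplicative on this space. Let $\cD(a,b)$ be the subspace given by $\max A\le a$ and $\max B\le b$. It is trivial precisely when $(a,b)$ is independent. We note:
\begin{equation}\label{unique}
\text{for given $(a,b)$, at most one relation has $(a',b)$ independent.}
\end{equation}
Indeed, the sum of two such relations lies in $\cD(a',b)$ for the larger of their two values of $a'$, and so it is zero. A critical relation has $1\le a,b\le n$. Hence there are at most $n^2$ of them.

Put $U_a=\sum_{q\ge1}2^{-q}R_aR_{a+q}$, so that $|U_a|\le1$. Fine's formula~\cite{Fine} states that
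\begin{equation}\label{fine}
\int_0^tW_A(x)\rd x=2^{-a-1}W_{A'}(t)(1-U_a(t)).
\end{equation}
For $A=\emptyset$ this is the binary expansion of $t$. Otherwise $W_{A'}$ is constant on each dyadic interval of length $2^{1-a}$, and the integral of $R_a$ is the tent function $2^{-a-1}(1-U_a)$.

\begin{lemma}\label{expansion}
For every $p<\infty$, the function $N\Delta$ is the $L_p$ limit, as $J\to\infty$, of
$$\sum2^{n-a-b-2}s(A,B)W_{A',B'}(\bst)\,(1-U_a(t_1))(1-U_b(t_2)),$$
where the sum runs over all relations with $a,b\le J$.
\end{lemma}

\begin{proof}
Let $J\ge m$. For each $\bsz\in\cP$, spread the mass $1/N$ uniformly over $\bsz+[0,2^{-J})^2$. By~\eqref{char}, the resulting measure has density $\sum_{A,B\subseteq\{1,\dots,J\}}s(A,B)W_{A,B}$. Integrate this over $[\bszero,\bst)$ using~\eqref{fine}. The pair $(\emptyset,\emptyset)$ contributes $t_1t_2$. The integral converges pointwise and boundedly to $\#(\cP\cap[\bszero,\bst))/N$, and the claim follows.
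\end{proof}

The next lemma is a form of the known triangular factorization of $(0,n,2)$-nets; see~\cite[Lemma~3.1]{KMS}.

\begin{lemma}\label{basis}
For a digital $(0,n,2)$-net the vectors $e_i$ are well defined, form a basis, and satisfy
\begin{equation}\label{normal}
u_i\in e_i+\lin(e_1,\dots,e_{i-1}),\qquad v_i\in e_i+\lin(e_{i+1},\dots,e_n).
\end{equation}
Conversely, vectors which satisfy~\eqref{normal} for some basis define a digital $(0,n,2)$-net with this basis.
\end{lemma}

\begin{proof}
Deleting $u_i$ or $v_i$ from the list $u_1,\dots,u_i,v_i,\dots,v_n$ leaves a basis. So the list has exactly one linear dependence, and this involves both $u_i$ and $v_i$. Hence $e_i$ is unique and lies in $u_i+\lin(u_1,\dots,u_{i-1})$ and in $v_i+\lin(v_{i+1},\dots,v_n)$. Inverting these two triangular systems gives~\eqref{normal}. Conversely, \eqref{normal} implies $\lin(u_1,\dots,u_i)=\lin(e_1,\dots,e_i)$ and $\lin(v_i,\dots,v_n)=\lin(e_i,\dots,e_n)$ for all $i$.
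\end{proof}

\section{The $L_2$ discrepancy of digital $(0,n,2)$-nets}\label{l2}

Let $h=2^{-n-1}$ and $G=\{0,1/N,\dots,(N-1)/N\}$. Let $\mu$, $\mu_0$ and $\nu$ be the uniform probability measures on $\cP$, on the unshifted net and on $G^2$, and let $\lambda$ be Lebesgue measure. As in Warnock's formula~\cite{War}, put $K(x,x')=1-\max(x,x')$ and, for signed measures $\alpha,\beta$,
$$\langle\alpha,\beta\rangle=\int\alpha([\bszero,\bst))\beta([\bszero,\bst))\rd\bst=\iint K(x,x')K(y,y')\rd\alpha(x,y)\rd\beta(x',y').$$
With $\tau=\mu-\nu$ we have
\begin{equation}\label{split}
L_2(\cP)^2=\langle\nu-\lambda,\nu-\lambda\rangle+2\langle\tau,\nu-\lambda\rangle+\langle\tau,\tau\rangle .
\end{equation}
Since $C_1$ and $C_2$ are non-singular, every function of $x$ alone or of $y$ alone has $\tau$-integral zero. We shall also use
\begin{equation}\label{g}
g(x):=\int_0^1K(x,x')\rd x'=\frac{1-x^2}2,\qquad\frac1N\sum_{x'\in G}K(x,x')=g(x)+h(1-x)\quad(x\in G).
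\end{equation}
Theorem~\ref{exact} follows by adding the next three propositions.

\paragraph{Case 1: The grid term.}

\begin{proposition}\label{p1}
We have $N^2\langle\nu-\lambda,\nu-\lambda\rangle=\frac{25}{72}+\frac1{4N}+\frac1{72N^2}$.
\end{proposition}

\begin{proof}
The means over $G$ of the two functions in~\eqref{g} are $g_0=\frac13+\frac h2-\frac{h^2}3$ and $g_1=\frac13+h+\frac{2h^2}3$. The inner product equals $g_1^2-2g_0^2+\frac19=\frac{25}{18}h^2+2h^3+\frac29h^4$.
\end{proof}

\paragraph{Case 2: The mixed term.}

\begin{proposition}\label{p2}
We have $2N^2\langle\tau,\nu-\lambda\rangle=(1-h)M/8-T/16$.
\end{proposition}

\begin{proof}
On $G$ we have $x=\frac12-h-\xi$, where $\xi=\sum_{i=1}^n2^{-i-1}R_i(x)$. Write $y=\frac12-h-\eta$ in the same way. Using~\eqref{g} and discarding functions of one variable, we obtain
\begin{align*}
2\langle\tau,\nu-\lambda\rangle&=\int\big(h(x^2y+xy^2)+2h^2xy\big)\rd\tau\\
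&=\int\big(2h(1-h)\xi\eta-h(\xi^2\eta+\xi\eta^2)\big)\rd\tau .
\end{align*}
The last integrand has $\nu$-integral zero, so we may replace $\tau$ by $\mu$. Up to an additive constant, $\xi^2$ equals $\sum_{i<j}2^{-i-j-1}R_iR_j$. Therefore~\eqref{char} gives $N\int\xi\eta\rd\mu=M/8$ and $N\int(\xi^2\eta+\xi\eta^2)\rd\mu=T/8$. It remains to note that $2hN=1$.
\end{proof}

\paragraph{Case 3: The main term.}

\begin{proposition}\label{p3}
We have $N^2\langle\tau,\tau\rangle=\frac n{24}+\frac{1-N^{-2}}{36}+\frac Q{32}$.
\end{proposition}

\begin{proof}
Write $K(x,x')=1-\frac12(x+x')-\frac12|x-x'|$ and multiply out. Every term which misses one of the four variables integrates to zero. Thus
$$\langle\tau,\tau\rangle=\frac14\iint|x-x'|\,|y-y'|\rd\tau\rd\tau .$$
For $i\le j$ let $\chi_{i,j}$ be the indicator function of the numbers whose first non-zero digit is the $i$th and whose $j$th digit is 1. The first digit in which $x$ and $x'$ differ decides the sign of $x-x'$. With $\oplus$ acting digitwise, this gives
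\begin{equation}\label{abs}
|x-x'|=\sum_{1\le i\le j\le n}2^{-j}\chi_{i,j}(x\oplus x')R_i(x)R_j(x)\qquad(x,x'\in G).
\end{equation}
For $i\le j$ and $l\le k$ put
$$f(x,y)=\chi_{i,j}(x)\chi_{\bar k,\bar l}(y),\qquad W(x,y)=R_i(x)R_j(x)R_{\bar k}(y)R_{\bar l}(y).$$
Then
\begin{equation}\label{sumE}
N^2\langle\tau,\tau\rangle=\sum_{i\le j}\sum_{l\le k}2^{l-j-3}NE,\qquad E=\iint f(\bsz\oplus\bsz')W(\bsz)\rd\tau(\bsz)\rd\tau(\bsz').
\end{equation}
Expand $\tau=\mu-\nu$ in $E$. Under $\mu\otimes\mu$, the point $\bsz\oplus\bsz'$ has distribution $\mu_0$ and is independent of $\bsz$. If one of the two points has distribution $\nu$, then $\bsz\oplus\bsz'$ has distribution $\nu$ and is independent of the other point. Moreover $W=1$ on the support of $f$, so $W(\bsz)$ may be replaced by $W(\bsz')$ in the integrand. It follows that
\begin{equation}\label{E}
E=\int W\rd\mu\,\Big(\int f\rd\mu_0-2\int f\rd\nu\Big)+\int W\rd\nu\int f\rd\nu .
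\end{equation}

To evaluate $\int f\rd\mu_0$, parametrize the unshifted net by $\delta\in\ZZ_2^n$, where $\delta_q=e_q\cdot r$. By~\eqref{normal}, the first non-zero digits of the two coordinates have positions $i$ and $\bar k$ if and only if
\begin{equation}\label{delta}
\delta_i=\delta_k=1\quad\text{and}\quad\delta_q=0\text{ whenever }q<i\text{ or }q>k .
\end{equation}
This system has $2^{k-i-1}$ solutions if $i<k$, one if $i=k$, and none if $i>k$.

Suppose first that $i=j$ and $l=k$. Then $W=1$ and $N\int f\rd\nu=2^{k-i-1}$. So $NE$ equals $0$, $\frac12$ and $-2^{k-i-1}$ in the three cases. The contribution to~\eqref{sumE} is
$$\frac1{16}\Big(n-\sum_{q=1}^{n-1}(n-q)4^{-q}\Big)=\frac n{24}+\frac{1-4^{-n}}{36}.$$

If exactly one of $i=j$ and $l=k$ holds, then $W$ is a non-constant Walsh function of one variable, and $E=0$.

Finally let $i<j$ and $l<k$. Then~\eqref{E} becomes $NE=[i,j|l,k]\,(Z-2^{k-i-2})$ with $Z=N\int f\rd\mu_0$. We may assume that $u_i+u_j=v_l+v_k=\sum_q\gamma_qe_q$. Given~\eqref{delta}, each of the two remaining conditions $u_j\cdot r=1$ and $v_l\cdot r=1$ is equivalent to $\sum_q\gamma_q\delta_q=0$ in $\ZZ_2$. If $\gamma_q=1$ for some $i<q<k$, then half of the solutions of~\eqref{delta} satisfy this equation. If $i<k$ and there is no such $q$, then all or none of them do, according as $\gamma_i=\gamma_k$ or not. If $i=k$ then $Z=1-\gamma_i$, and if $i>k$ then $Z=0$. In every case $Z=2^{k-i-2}(1+\theta(i,j,k))$. Hence these terms contribute $Q/32$.
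\end{proof}

\section{Results on the $L_p$ discrepancy}\label{lp}

In this section the matrices are arbitrary. List the dependent pairs which are minimal in the componentwise order as $(a_j,b_j)$, where $0=a_1<a_2<\cdots$ and $b_1>b_2>\cdots$. This list is finite. Put $\beta_j=2^{n-a_j-b_j}$ and $\Lambda=\sum_j\beta_j^2$. Every dependent pair dominates a minimal one, so
$$\Lambda\le V\le\tfrac{16}9\Lambda .$$

We use the Littlewood--Paley inequality in the following form. Let $2\le p<\infty$, and let $F_0,F_1,\dots$ be finitely many bounded functions. Suppose that $F_0$ depends only on $t_2$, and that for $a\ge1$ the function $F_a$ is $R_a(t_1)$ times a function of $t_2$ and of the first $a-1$ digits of $t_1$. Then
\begin{equation}\label{LP}
\Big\|\sum_aF_a\Big\|_p^2\lesssim_p\Big\|\sum_aF_a^2\Big\|_{p/2}\le\sum_a\|F_a\|_p^2 .
\end{equation}
The first step is Paley's inequality~\cite{Pal} for fixed $t_2$. The two variables may of course be interchanged.

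\begin{lemma}\label{omega}
Let $2\le p<\infty$. Put $\omega(a,b)=2^{n-a-b}\,2^{(1-1/p)\dim\cD(a,b)}$ for dependent pairs and $\omega(a,b)=0$ otherwise. Then
$$\sum_a\Big(\sum_b\omega(a,b)\Big)^2+\sum_b\Big(\sum_a\omega(a,b)\Big)^2\lesssim_pV .$$
\end{lemma}

\begin{proof}
Given $a$, let $j$ be maximal with $a_j\le a$. Then $(a,b)$ is dependent if and only if $b\ge b_j$. Adding a row raises $\dim\cD$ by at most one, so minimality gives $\dim\cD(a,b)\le1+(a-a_j)+(b-b_j)$ for $b\ge b_j$. Hence
$$\sum_b\omega(a,b)\le2\beta_j\sum_{b\ge b_j}2^{-(a-a_j+b-b_j)/p}\lesssim_p\beta_j2^{-(a-a_j)/p}.$$
Square and sum over $a$. The second sum is handled symmetrically.
\end{proof}

\begin{proposition}\label{approx}
For $0<p<\infty$ we have $\|N\Delta-\Phi/8\|_p\lesssim_p\sqrt V$.
\end{proposition}

\begin{proof}
We may assume $p\ge2$. Consider a $d$-dimensional subspace of the space of relations. The sum of $s(A,B)W_{A,B}$ over it is the product of $1+s(A,B)W_{A,B}$ over a basis. This product takes only the values $0$ and $2^d$ and has integral 1. Passing to a coset, or multiplying by $R_a(t_1)R_b(t_2)$, does not change its modulus. So if $\mathcal C$ is a coset of dimension $d$ whose members all have the same $(a,b)$, then
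\begin{equation}\label{coset}
\Big\|\sum_{(A,B)\in\mathcal C}s(A,B)W_{A',B'}\Big\|_p=2^{(1-1/p)d}.
\end{equation}
Take $J\ge\max(m,n)$ in Lemma~\ref{expansion}, and split the sum according to
$$(1-U_a(t_1))(1-U_b(t_2))=1-U_b(t_2)-U_a(t_1)(1-U_b(t_2)).$$
The critical relations, taken with the summand 1, give $\Phi/8$. We show that each remaining part has norm $\lesssim_p\sqrt V$, uniformly in $J$.

\emph{Terms containing $U_a$ or $U_b$.} The part belonging to $U_a(t_1)(1-U_b(t_2))$ has the form $\sum_{q\ge1}2^{-q}\sum_aR_{a+q}(t_1)H_a$, where $H_a$ depends on $t_2$ and on the first $a$ digits of $t_1$. The relations with given $(a,b)$, if there are any, form a coset of a subspace of $\cD(a,b)$. Thus~\eqref{coset} gives $\|H_a\|_p\le\sum_b\omega(a,b)$. Apply~\eqref{LP} and Lemma~\ref{omega} for each $q$, and sum over $q$. The part belonging to $U_b(t_2)$ is treated with the variables interchanged.

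\emph{The summand 1, with $(a',b)$ dependent.} Let $F_{a'}$ be the sum of these terms with a given value of $a'$. It has the form required in~\eqref{LP}. The relations with given $(a',a,b)$, if there are any, form a coset of a subspace of $\cD(a',b)$. Using~\eqref{coset} and summing over $a\ge a'$, we get $\|F_{a'}\|_p\le\sum_b\omega(a',b)$. Again~\eqref{LP} and Lemma~\ref{omega} apply.

\emph{The summand 1, with $(a',b)$ independent and $(a,b')$ dependent.} By~\eqref{unique} there is at most one such relation for each $(a,b)$. Hence the sum of the terms with a given $b'$ has modulus at most
$$\sum_{a:\,(a,b')\text{ dependent}}\ \sum_{b\ge b'}2^{n-a-b-2}\le\sum_a\omega(a,b').$$
Now use~\eqref{LP} in the second variable, and Lemma~\ref{omega}.
\end{proof}

\begin{proposition}\label{lower}
We have $\|N\Delta\|_1\gtrsim\sqrt V$.
\end{proposition}

\begin{proof}
The Haar function of a dyadic box $I$ of size $2^{-a}\times2^{-b}$ is $h_I=\mathbf 1_IR_{a+1}(t_1)R_{b+1}(t_2)$. In $\int N\Delta\,h_I$ the term $-Nt_1t_2$ contributes $-N|I|^2/16$. A point of $\cP$ contributes zero if it lies outside $I$, and at most $|I|/4$ in modulus otherwise. Call $\sum_I\varepsilon_Ih_I$ a function of shape $(a,b)$ if the sum runs over the boxes of this size and $|\varepsilon_I|\le1$. Every such function $f$ satisfies
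\begin{equation}\label{shape}
\Big|\int N\Delta\,f\Big|\le2^{n-a-b}.
\end{equation}

Let $f_j=-\sum h_I$, summed over the boxes of size $2^{-a_j}\times2^{-b_j}$ which contain no point of $\cP$. Choose a relation $(A,B)\in\cD(a_j,b_j)$. The function $W_{A,B}$ is constant on each box of this size and takes each of its two values on half of them. By~\eqref{char} it is constant on $\cP$. So at least half of the boxes are empty, and $\int N\Delta\,f_j\ge\beta_j/32$.

Put $\varepsilon=1/128$, $\alpha_j=\varepsilon\beta_j/\sqrt\Lambda\le\varepsilon$ and $\Psi=\operatorname{Im}\prod_j(1+\mathrm i\,\alpha_jf_j)$. Then $|\Psi|\le\exp(\varepsilon^2/2)$. The linear terms of $\Psi$ contribute at least $\varepsilon\sqrt\Lambda/32$ to $\int N\Delta\,\Psi$. Now consider a product of distinct functions $f_q$ with smallest index $j$ and largest index $k>j$. Since the $a_q$ increase strictly and the $b_q$ decrease strictly, this product has shape $(a_k,b_j)$. Also $2^{n-a_k-b_j}\le2^{j-k}\beta_j$. By~\eqref{shape}, the total contribution of the non-linear terms has modulus at most
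$$\sum_{j<k}\alpha_j\alpha_k(1+\varepsilon)^{k-j-1}2^{j-k}\beta_j\le2\varepsilon\sum_j\alpha_j\beta_j=\frac{\varepsilon\sqrt\Lambda}{64}.$$
Hence $\int N\Delta\,\Psi\ge\varepsilon\sqrt\Lambda/64$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{order}]
Proposition~\ref{approx} gives the upper bound. It also gives $\|\Phi\|_p\lesssim_pNL_p(\cP)+\sqrt V$, and $\sqrt V\lesssim NL_p(\cP)$ by Proposition~\ref{lower}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{tri}]
Here $V\asymp n$ and $w_k=\sum_{i\ge k}c_{k,i}u_{n+1-i}$. Each non-empty $B\subseteq\{1,\dots,n\}$ belongs to exactly one relation with $a\le n$, and this relation has $a=n+1-\min B$. If $|B|\ge2$, then $a+b'>n$ and the relation is not critical. If $B=\{k\}$, then it is critical, with $a+b=n+1$ and $A'=\{n+1-i:\,i>k,\ c_{k,i}=1\}$. So $\Phi$ is the stated sum. For $\sigma=0$, its squared $L_2$ norm counts the ordered pairs $(k,l)$ for which rows $k$ and $l$ of $C_2-I$ agree.
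\end{proof}

\begin{proof}[Proof of Corollary~\ref{threshold}]
Let $q=\lfloor\frac14\log_2n\rfloor$ and $\kappa=\lceil\sqrt n\,2^{-q(1-1/p_0)}\rceil$. For large $n$ we have $\kappa2^q\le n-q$. Let the first $\kappa2^q$ rows of $C_2-I$ run $\kappa$ times through all vectors supported on the last $q$ columns. In every other row $k<n$, place a single one in column $k+1$. Then
$$\Phi=\kappa\prod_{i=1}^q(1+R_i)+\sum_{0\le i<n-\kappa2^q}R_i .$$
The first term has norm $\kappa2^{q(1-1/p)}$, and the second has norm $\lesssim_p\sqrt n$ by~\eqref{LP}. Therefore $2^nL_p(\cP)\asymp_p\sqrt n\,\big(1+n^{(1/p_0-1/p)/4}\big)$.
\end{proof}

\section{How small can the $L_2$ discrepancy of a digital net be?}\label{best}

\begin{proof}[Proof of Theorem~\ref{conj}]
For a triangular net we have $v_j\in\lin(u_1,\dots,u_j)$, so $v_j=e_j$. Write $u_j=e_j+f_j$ with $f_j\in\lin(e_1,\dots,e_{j-1})$. The matrix filled with ones corresponds to $f_j=e_{j-1}$ for all $j\ge2$.

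Consider first the unshifted case. By Theorem~\ref{exact} we have to minimize $S=Q-2T+(4-2^{1-n})M$. In a non-zero bracket both sides have the same largest index $j$. Let $S_j$ be the corresponding part of $S$. Brackets $[i,j|l,j]$ with $i<l<j$ do not contribute, since then $\gamma_l=1$ and $\theta=0$. The others are as follows.
$$\begin{array}{c|l|l|c}
&\text{bracket}&\text{non-zero if}&\text{contribution to }S_j\\\hline
\text{(a)}&[j|j]&f_j=0&4-2^{1-n}\\
\text{(b)}&[i,j|j]&f_j=u_i&-2^{1-i}\\
\text{(c)}&[j|l,j]&f_j=e_l&-2^{l-n}\\
\text{(d)}&[i,j|i,j]&f_j=f_i&1\\
\text{(e)}&[i,j|l,j],\ l<i&f_j=u_i+e_l&-2^{l-i}
\end{array}$$
We always have $S_1=4-2^{1-n}$. The matrix filled with ones gives $S_2^*=-1-2^{1-n}$ and $S_j^*=-\frac12-2^{j-1-n}$ for $j\ge3$. Their total with $S_1$ is $3-n/2$, which yields the stated value.

Now take any triangular matrix and $j\ge3$. In (b) and (e), the index $i$ is the largest one in the expansion of $f_j$ in the basis $(e_q)$. So at most one term of these two types occurs, and it is at least $-\frac12$ unless $f_j=e_1$. Type (c) contributes at least $-2^{j-1-n}$, with equality only for $f_j=e_{j-1}$. Hence, if $f_j\ne e_1$, then $S_j\ge S_j^*$, with equality only for $f_j=e_{j-1}$. If $f_j=e_1=f_i$ for some $i<j$, then (d) gives $S_j\ge-2^{1-n}>S_j^*$.

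This settles the case $f_2=e_1$, in which $S_2=S_2^*$. Otherwise $f_2=0$ and $S_2=S_2^*+6$. Then only the first index $j$ with $f_j=e_1$, if there is one, is not covered above, and it satisfies $S_j\ge S_j^*-\frac12$. So $S>3-n/2$ in this case. This proves the first assertion.

For shifted nets, only (d) and (e) contribute to $Q$. Fix a vector $f$, and put
$$J_f=\{j:f_j=f\},\qquad X=\sum_{j\in J_f}(-1)^{\rho_j+\sigma_{\bar j}}.$$
There is at most one representation $f=u_i+e_l$ with $l<i$, and if it exists then $i<j$ for all $j\in J_f$. The terms of $Q$ with $j\in J_f$ therefore add up to $\frac12(X^2-|J_f|)+\beta X$ for some $|\beta|\le\frac12$. Since $X$ is an integer, this is at least $-|J_f|/2$. Thus $Q\ge-n/2$, and Proposition~\ref{p3} gives $N^2\langle\tau,\tau\rangle\ge5n/192$. The quantity in Proposition~\ref{p1} is less than 1, so the triangle inequality finishes the proof.
\end{proof}

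Without triangularity we can arrange that many more terms of $Q$ are negative.

\begin{proof}[Proof of Theorem~\ref{small}]
We may assume that $n$ is large. Choose an odd number $D=2d+1\ge3$ and an even number $H$, both of size $\sqrt n+O(1)$, with $HD\le n$. Identify the index $qD+c$ with the cell $(q,c)$ in row $0\le q<H$ and column $1\le c\le D$.

\emph{Two graphs.} We define graphs $\Gamma_1,\Gamma_2$ on $\{1,\dots,n\}$ whose edges are labelled by a common set of \emph{links}.
\begin{itemize}
\item For each $j=(q,c)$ with $q+c$ even and $q\le H-2$ there is a vertical link. It joins $j$ and $j+D$ in both graphs.
\item For each $j=(q,c)$ with $c$ even there is a horizontal link at $j$. It joins $j$ and $j+1$ in $\Gamma_1$, and $j-1$ and $j$ in $\Gamma_2$.
\end{itemize}
For even $c$, the columns $c$ and $c+1$ form a component of $\Gamma_1$, namely the path
$$(0,c+1),\ (0,c),\ (1,c),\ (1,c+1),\ (2,c+1),\ (2,c),\ (3,c),\ \dots$$
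Replacing $c+1$ by $c-1$ gives a component of $\Gamma_2$. All other components are single vertical links or isolated vertices.

\emph{The matrices.} Let $e_1,\dots,e_n$ be the standard basis. Traverse each component of $\Gamma_1$ in the direction of increasing rows, and assign vectors $f_j$ to its vertices. Start with $0$, keep the value along vertical links, and add $e_{j-1}$ along the horizontal link at $j$. Define vectors $g_j$ by traversing the components of $\Gamma_2$ in the direction of decreasing rows, this time adding $e_{j+1}$ along the horizontal link at $j$. Then $f_j$ involves only basis vectors with index below $j$, and $g_j$ only those with index above $j$. By Lemma~\ref{basis}, the rows $u_j=e_j+f_j$ and $v_j=e_j+g_j$ define a digital $(0,n,2)$-net. Each vertical or horizontal link gives a relation, namely
\begin{equation}\label{links}
\begin{aligned}
u_j+u_{j+D}&=v_j+v_{j+D}=e_j+e_{j+D},\\
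u_j+u_{j+1}&=v_{j-1}+v_j=e_{j-1}+e_j+e_{j+1},
\end{aligned}
\end{equation}
respectively.

\emph{The shift.} Let $\rho=0$ and $\varepsilon_k=(-1)^{\sigma_{\bar k}}$. For each edge $\{l,k\}$ of $\Gamma_2$ we require $\varepsilon_l\varepsilon_k=-1$ if it is vertical and $\varepsilon_l\varepsilon_k=1$ if it is horizontal. Since $\Gamma_2$ is a forest, these conditions can be met, and they leave one free sign for each component. Choose the free signs independently and uniformly at random.

A bracket then has expectation zero unless its right side consists of the two ends of a path in $\Gamma_2$. Add up the relations~\eqref{links} along such a path. Since the $u_j$ are linearly independent, the left side of a non-zero bracket must be the set of vertices of odd degree of these links in $\Gamma_1$. This set has even size, so $\mathbb EM=\mathbb ET=0$. It has size two exactly when the links form a path in $\Gamma_1$ as well. Thus $\mathbb EQ$ is a sum over the sets of links which form a path in both graphs.

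\emph{The common paths.} Vertical links are pairwise disjoint, so a common path without horizontal links is a single vertical link. A common path with a horizontal link in column $c$ stays in columns $c,c+1$ in $\Gamma_1$ and in columns $c-1,c$ in $\Gamma_2$. So all its vertical links lie in column $c$. It is therefore contained in a \emph{triple}, which consists of a vertical link $\{j,j'\}$ in an even column, $j'=j+D$, and the horizontal links at $j$ and $j'$. A triple contains six common paths. The table lists their brackets, the common value of the two row sums, and the three factors of the corresponding term of $Q$.
$$\begin{array}{l|l|c|r|r}
\text{bracket}&\sum_q\gamma_qe_q&\text{weight}&\theta&\text{sign}\\\hline
{[j,j'|j,j']}&e_j+e_{j'}&1&1&-1\\
{[j,j{+}1|j{-}1,j]}&e_{j-1}+e_j+e_{j+1}&1/4&-1&1\\
{[j',j'{+}1|j'{-}1,j']}&e_{j'-1}+e_{j'}+e_{j'+1}&1/4&-1&1\\
{[j{+}1,j'|j{-}1,j']}&e_{j-1}+e_{j+1}+e_{j'}&1/4&1&-1\\
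{[j,j'{+}1|j,j'{-}1]}&e_j+e_{j'-1}+e_{j'+1}&1/4&1&-1\\
{[j{+}1,j'{+}1|j{-}1,j'{-}1]}&e_{j-1}+e_{j+1}+e_{j'-1}+e_{j'+1}&1/16&1&-1
\end{array}$$
So each of the $dH/2$ triples contributes $-33/16$. Each of the $(d+1)(H/2-1)$ vertical links in odd columns contributes $-1$, as in the first line of the table. Since $dH=n/2+O(\sqrt n)$, we obtain
$$\mathbb EQ=-\frac{33}{16}\cdot\frac n4-\frac n4+O(\sqrt n)=-\frac{49}{64}n+O(\sqrt n).$$
Theorem~\ref{exact} now gives
$$\mathbb E\,(2^nL_2(\cP))^2=\Big(\frac1{24}-\frac{49}{2048}\Big)n+O(\sqrt n)=\frac{109}{6144}n+O(\sqrt n).$$
At least one of the admissible shifts does not exceed this mean.
\end{proof}

\section{Further results}\label{further}

The identity~\eqref{abs} also gives an exact, though less explicit, formula for every shifted digital net in base 2 in any dimension $d$. Let the net be generated by $d$ arbitrary $m\times n$ matrices. Define $s(A_1,\dots,A_d)$ and $\mu_0$ as before, and let $h=2^{-m-1}$. For $1\le j\le m$ and $1\le i<j$ put
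\begin{align*}
g_\emptyset&=\tfrac13+\tfrac h2-\tfrac{h^2}3,& g_{\{j\}}&=(1-2h)2^{-j-2},& g_{\{i,j\}}&=-2^{-i-j-2},\\
K_\emptyset&=\tfrac12+h-\textstyle\sum_{q=1}^m2^{-q-1}\chi_{q,q},& K_{\{j\}}&=2^{-j-2}(1+R_j),& K_{\{i,j\}}&=-2^{-j-1}\chi_{i,j}.
\end{align*}

\begin{proposition}
With $A_1,\dots,A_d$ running over the subsets of $\{1,\dots,m\}$ of size at most two,
$$L_2(\cP)^2=3^{-d}+\sum_{A_1,\dots,A_d}s(A_1,\dots,A_d)\Big(\int\prod_{q=1}^dK_{A_q}(z_q)\rd\mu_0(\bsz)-2\prod_{q=1}^dg_{A_q}\Big).$$
For fixed $d$, this can be evaluated in time polynomial in $m$ and $n$.
\end{proposition}

\begin{proof}
For $m$-digit numbers, the substitution $x=\frac12-h-\xi$ and~\eqref{abs}, both with $m$ in place of $n$, give
$$g(x)=\sum_{|A|\le2}g_AW_A(x),\qquad K(x,x')=\sum_{|A|\le2}K_A(x\oplus x')W_A(x).$$
Insert these into Warnock's formula
$$L_2(\cP)^2=3^{-d}-2\int\prod_qg(z_q)\rd\mu+\iint\prod_qK(z_q,z_q')\rd\mu\rd\mu .$$
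The claim follows from~\eqref{char} and the independence of $\bsz$ and $\bsz\oplus\bsz'$ under $\mu\otimes\mu$. Each of the $O(m^{2d})$ integrals is a linear combination of $O(m^d)$ solution counts of linear systems over $\ZZ_2$, and these are found by Gaussian elimination.
\end{proof}

\section{Outlook}\label{outlook}

Theorem~\ref{order} settles the order of magnitude for planar digital nets in base 2, but the best constant remains open. By Propositions~\ref{p1} and~\ref{p3}, finding it among shifted digital $(0,n,2)$-nets is the combinatorial problem of minimizing $Q/n$ as $n\to\infty$. For triangular nets the answer is $-1/2$. In general we have reached $-49/64$, and we have no matching lower bound. It would also be interesting to find the analogue of the weight $\theta$ in other prime bases, where smaller constants may be possible.

\end{document}
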